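\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,total={16cm,23cm},top=3cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ac}{\overset{*}{\hookrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Noncompact Sobolev embeddings and truncation of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the result of Lang, Mihula and Pick that the optimal rearrangement-invariant target space of a Sobolev embedding can be ``fundamentally enlarged'' without making the embedding compact. One construction replaces their two approaches: we truncate the derivative of the fundamental function and normalize the truncations. It works whenever the optimal target is not a Lorentz endpoint space, a restriction known to be necessary. The proof uses neither supremum operators nor the known characterizations of compactness. We also recover their enlargement of Marcinkiewicz spaces and their explicit enlargements of Lorentz--Zygmund targets.
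\end{abstract}

\maketitle

\section{Introduction}

Whether a Sobolev embedding is compact depends on how far its target space is from the optimal one. Among Lebesgue spaces any distance will do. By the Rellich--Kondrachov theorem, if $\Omega\subseteq\R^n$ is a bounded Lipschitz domain and $1\le p<n$, then $W^{1,p}(\Omega)\hookrightarrow L^q(\Omega)$ is compact as soon as $q$ is below the critical exponent $\frac{np}{n-p}$.

Among rearrangement-invariant spaces, the right notion of distance is that of an \emph{almost-compact embedding}, studied in \cite{FMP,S12,AS}. Kerman and Pick \cite{KP}, Slav\'{\i}kov\'a \cite{S15}, and Cavaliere and Mihula \cite{CM} showed, in various settings, that an embedding into a space $Y\neq L^\infty$ is compact precisely when the optimal target is almost-compactly embedded into $Y$. One might hope to test this on characteristic functions alone, that is, by comparing \emph{fundamental functions}. Lang, Mihula and Pick \cite{LMP} showed that one cannot. Our aim is a simpler proof of their result.

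We work in their setting. Throughout, $\Omega\subseteq\R^n$ is a bounded Lipschitz domain, $m\in\N$, $m<n$ and $d\in[n-m,n]$. Moreover, $\nu$ is a \emph{$d$-Ahlfors measure}: a finite Borel measure on $\Ob$ such that $\nu(B_r(x)\cap\Ob)\lesssim r^d$ for all balls, with the reverse inequality for small balls centered at some point of $\Ob$. We fix a rearrangement-invariant space $X=X(\Omega)$. A rearrangement-invariant space $Y$ over $(\Ob,\nu)$ is a \emph{target} if $W^mX(\Omega)\hookrightarrow Y$, and a \emph{noncompact target} if this embedding holds but is not compact. We denote the smallest target by $Y_X$ and its fundamental function by $\varphi$. The Lorentz endpoint space $\Lambda_\varphi$ and the Marcinkiewicz space $M_\varphi$ then satisfy $\Lambda_\varphi\subseteq Y_X\subseteq M_\varphi$. We call $Y$ \emph{fundamentally bigger} than $Y_X$ if
\[
\lim_{t\to0^+}\frac{\varphi_Y(t)}{\varphi(t)}=0.
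\]
Three questions are posed in \cite{LMP}.

\begin{question}\label{q1}
Does some noncompact target strictly contain $M_\varphi$?
\end{question}

\begin{question}\label{q2}
Can such a target be chosen fundamentally bigger than $Y_X$?
\end{question}

\begin{question}\label{q3}
Is some noncompact target $Y\supsetneq Y_X$ fundamentally bigger than $Y_X$?
\end{question}

The main result of \cite{LMP} consists of affirmative answers to these questions (we follow the numbering of the arXiv version). Question~\ref{q1} is answered in \cite[Theorem~3.2]{LMP} under the nondegeneracy assumption
\begin{equation}\label{nondeg}
t^{\frac mn-1}\notin X'(0,|\Omega|),\qquad\text{and}\qquad X\neq L^1\ \text{ if }d=n-m.
\end{equation}
Question~\ref{q2} is answered in \cite[Theorems~3.5 and~3.7]{LMP} when $Y_X=M_\varphi$ and $\varphi$ admits certain auxiliary functions. That proof uses the duality of Lorentz--Karamata spaces and a weighted inequality for a supremum operator. Question~\ref{q3} is answered in \cite[Proposition~4.1 and Theorems~4.2--4.4]{LMP} by a second method, which adds to $Y_X$ a space that has to be found in each case. All three answers rely on the characterization of compactness in \cite{CM}.

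We treat Questions~\ref{q2} and~\ref{q3} together. Let $h$ be the derivative of the least concave majorant of $\varphi$, and put
\begin{equation}\label{formula}
\|f\|_Y=\sup_{k\in\N}\frac1{\|\min\{h,k\}\|_{Y_X'}}\int_0^{\nu(\Ob)}f^*(t)\min\{h(t),k\}\dd t .
\end{equation}
If $Y_X\ne\Lambda_\varphi$, the denominators tend to infinity. This one fact shows both that $Y$ is fundamentally bigger than $Y_X$ and that $Y_X\hookrightarrow Y$ is not almost compact. Noncompactness then follows from the minimality of $Y_X$ by a short direct argument. We thus answer Question~\ref{q3} whenever $Y_X\neq\Lambda_\varphi$ (Theorem~\ref{thm:general}), and Question~\ref{q2} whenever \eqref{nondeg} holds and $Y_X=M_\varphi$ (Theorem~\ref{thm:marc}, which also settles Question~\ref{q1}). No auxiliary functions or spaces are required.

The results of \cite{LMP} also name particular spaces $Y$. We recover these in Proposition~\ref{prop:sum} and Theorems~\ref{thm:LZ}, \ref{thm:explicit} and~\ref{thm:weakLZ}, none of which is needed for the answers themselves. We do not treat the supplementary results on mutually optimal pairs at the end of \cite{LMP}.

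Apart from \cite{LMP}, the closest earlier work is that of Astashkin \cite[Theorem~3]{A}. For one particular Marcinkiewicz space $E$, he constructed a space $F\supseteq E$ with $\varphi_F/\varphi_E\to0$ such that the inclusion is not disjointly strictly singular, and hence not almost compact. His norm is also a supremum of Lorentz norms, so that idea is not ours. Our contribution to it is the choice of weights in \eqref{formula}, which removes the computations and applies to every space other than a Lorentz endpoint space.

\section{Background material}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the relevant variables, and $A\approx B$ if $A\lesssim B\lesssim A$. Unreferenced facts on function spaces can be found in \cite[Chapters~1 and~2]{BS}.

Rearrangement-invariant (r.i.) spaces are understood as in \cite{BS}, so their norms have the Fatou property. The underlying measure space is always nonatomic and of finite measure $a$; for targets, $a=\nu(\Ob)$. We use the same letter for an r.i.~space and for its representation space over $(0,a)$. The nonincreasing rearrangement of $f$ is $f^*$, and $f^{**}(t)=\frac1t\int_0^tf^*$. Inclusions between r.i.~spaces are continuous, and every r.i.~space $Z$ satisfies $L^\infty\subseteq Z\subseteq L^1$. Its \emph{associate space} $Z'$ is normed by
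\[
\|g\|_{Z'}=\sup_{\|f\|_Z\le1}\int_0^af^*g^*,
\]
and $Z\subseteq V$ if and only if $V'\subseteq Z'$.

By a \emph{weight} we mean a nonnegative, nonincreasing function $w$ on $(0,a)$ with $0<\int_0^aw<\infty$. For every weight, $f\mapsto\int_0^af^*w$ is an r.i.~norm. So is $f\mapsto\|f^*\chi_{(0,\delta)}\|_Z$ for $\delta\in(0,a)$, this being the supremum of $\|f\chi_E\|_Z$ over sets $E$ of measure $\delta$. It is immediate from the axioms that \emph{a supremum of r.i.~norms is an r.i.~norm provided that it is finite on constant functions}.

The \emph{fundamental function} $\varphi_Z(t)=\|\chi_{(0,t)}\|_Z$ is \emph{quasiconcave}: it is positive for $t>0$ and nondecreasing, and $\varphi_Z(t)/t$ is nonincreasing. We have $\varphi_Z(t)\varphi_{Z'}(t)=t$, and $\varphi_Z(0+)>0$ only if $Z=L^\infty$. The least concave majorant $\tilde\psi$ of a quasiconcave function $\psi$ satisfies $\psi\le\tilde\psi\le2\psi$. The spaces $\Lambda_\psi$ and $M_\psi$ are normed by
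\[
\|f\|_{\Lambda_\psi}=\tilde\psi(0+)\|f\|_{L^\infty}+\int_0^af^*\tilde\psi',
\qquad
\|f\|_{M_\psi}=\sup_{0<t<a}\psi(t)f^{**}(t).
\]
The fundamental function of $M_\psi$ is $\psi$, and $\Lambda_{\varphi_Z}\subseteq Z\subseteq M_{\varphi_Z}$. An embedding $Z\hookrightarrow Y$ is \emph{almost compact}, written $Z\ac Y$, if
\[
\lim_{\delta\to0^+}\ \sup_{\|f\|_Z\le1}\|f^*\chi_{(0,\delta)}\|_Y=0.
\]

The space $W^mX(\Omega)$ is normed by $\sum_{j=0}^m\|\,|\nabla^ju|\,\|_X$. We take two facts about it from \cite{CPS}. First, there is a bounded linear trace operator $T\colon W^{m,1}(\Omega)\to L^1(\Ob,\nu)$ with $Tu=u$ whenever $u$ is continuous on $\Ob$. The embedding $W^mX(\Omega)\hookrightarrow Y$ refers to this operator. Second, by \cite[Theorem~4.4]{CPS}, the smallest target $Y_X$ exists and
\begin{equation}\label{optimal}
\|g\|_{Y_X'}\approx\Big\|s^{\frac mn-1}\int_0^{a(s/|\Omega|)^{d/n}}g^*\Big\|_{X'(0,|\Omega|)}.
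\end{equation}
Formula \eqref{optimal} will be used only to interpret the assumption \eqref{nondeg}.

Set
\[
\B=\{u\in W^mX(\Omega)\cap C(\Ob)\colon\|u\|_{W^mX(\Omega)}\le1\}.
\]
The usual approximation by smooth functions shows that
\begin{equation}\label{smooth}
\text{every r.i.~space $V$ over $(\Ob,\nu)$ in which $\B$ is bounded is a target.}
\end{equation}
Indeed, cover $\Ob$ by finitely many open sets $U_i$, each with a ball $D_i$ such that $(\Omega\cap U_i)+\varepsilon D_i\subseteq\Omega$ for $0<\varepsilon<1$. Take a partition of unity $\zeta_i\in C_c^\infty(U_i)$ on $\Ob$ and probability densities $\omega_i\in C_c^\infty(D_i)$. For $u\in W^mX(\Omega)$, extended by zero, the function
\[
u_\varepsilon(x)=\sum_i\int_{D_i}(\zeta_iu)(x+\varepsilon y)\,\omega_i(y)\dd y
\]
is smooth on $\R^n$. For small $\varepsilon$, its derivatives of order at most $m$ in $\Omega$ may be taken under the integral sign. Hence $u_\varepsilon\to u$ in $W^{m,1}(\Omega)$, and $\|u_\varepsilon\|_{W^mX(\Omega)}\lesssim\|u\|_{W^mX(\Omega)}$ by Minkowski's inequality and rearrangement invariance. Along a sequence, $u_\varepsilon=Tu_\varepsilon\to Tu$ $\nu$-a.e., so $\|Tu\|_V\lesssim\|u\|_{W^mX(\Omega)}$ by the Fatou property.

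The rest of this section is needed only for the examples. Let $\ell_1(t)=1+\log(a/t)$ and $\ell_{j+1}=1+\log\ell_j$. The \emph{Lorentz--Zygmund space} $L^{p,q;\alpha_1,\dots,\alpha_j}$ is given by the functional $\|t^{1/p-1/q}\ell_1^{\alpha_1}\cdots\ell_j^{\alpha_j}f^*\|_{L^q(0,a)}$, which is equivalent to an r.i.~norm in all the cases used below (see \cite{OP}). For $X=L^{p,q;\alpha}$ with $q\in(1,\infty]$, the space $Y_X$ is identified in \cite[Theorem~5.1]{CM}. We list it together with three functions $\Phi,\tau,b$, writing $r=\frac{dp}{n-mp}>1$ in the first row:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l|l|l}
 &Y_X&\Phi&\tau&b\\ \hline
1<p<\frac nm,\ \alpha\in\R& L^{r,q;\alpha}&t^{1/r}\ell_1^{\alpha}&t&\ell_1\\
p=\frac nm,\ \alpha<1-\frac1q&L^{\infty,q;\alpha-1}&\ell_1^{\alpha-1+1/q}&t\ell_1&\ell_2\\
p=\frac nm,\ \alpha=1-\frac1q&L^{\infty,q;-1/q,-1}&\ell_2^{-1+1/q}&t\ell_1\ell_2&\ell_3
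\end{array}
\end{equation}
In each row, and for each $s\in[1,\infty)$, direct computation gives
\begin{equation}\label{rows}
\|f\|_{Y_X}\approx\|\Phi f^*\|_{L^q(\mathrm dt/\tau)},\qquad
b(t)=1+\int_t^a\frac1\tau,\qquad
\int_0^t\frac{\Phi^s}\tau\approx\Phi(t)^s,\qquad\varphi\approx\Phi.
\end{equation}

\section{On enlarging optimal target spaces}

We start with the construction on which the paper rests.

\begin{proposition}\label{prop:trunc}
Let $Z$ be an r.i.~space and let $h$ be a weight with $h\notin Z'$. Set $H(t)=\int_0^th$, $h_k=\min\{h,k\}$, $N_k=\|h_k\|_{Z'}$ and
\[
\|f\|_{Z_h}=\sup_{k\in\N}\frac1{N_k}\int_0^af^*h_k .
\]
Then $Z_h$ is an r.i.~space, the embedding $Z\hookrightarrow Z_h$ holds but is not almost compact, and $\varphi_{Z_h}(t)/H(t)\to0$ as $t\to0^+$.
\end{proposition}

\begin{proof}
We have $0<N_k<\infty$, and $N_k\nearrow\infty$ by the Fatou property. The definition of $N_k$ gives $\|f\|_{Z_h}\le\|f\|_Z$, so $Z_h$ is an r.i.~space containing $Z$.

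If $\|f\|_Z\le1$, then $f^*\le1/\varphi_Z(\delta)$ on $(\delta,a)$, whence
\[
\|f^*\chi_{(0,\delta)}\|_{Z_h}\ge\frac1{N_k}\int_0^af^*h_k-\frac{H(a)}{N_k\,\varphi_Z(\delta)} .
\]
Take the supremum over $f$, and then let $k\to\infty$. The right-hand side tends to $1$ for every $\delta$, so the embedding is not almost compact.

Finally, fix $K\in\N$. Estimating $\int_0^th_k$ by $Kt$ if $k\le K$ and by $H(t)$ if $k>K$, we get
\[
\frac{\varphi_{Z_h}(t)}{H(t)}\le\max\Big\{\frac{Kt}{N_1H(t)},\frac1{N_K}\Big\}.
\]
Since $h\notin Z'$, the weight $h$ is unbounded, and so $t/H(t)\to0$ as $t\to0^+$. It remains to let $t\to0^+$ and then $K\to\infty$.
\end{proof}

To pass to Sobolev embeddings we need one implication of \cite[Theorem~4.1]{CM}. We derive it from the minimality of $Y_X$, by an argument in the spirit of de la Vall\'ee Poussin's criterion for uniform integrability.

\begin{proposition}\label{prop:compact}
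Let $Y$ be a target with $\varphi_Y(0+)=0$. If $W^mX(\Omega)\hookrightarrow Y$ is compact, then $Y_X\ac Y$.
\end{proposition}

\begin{proof}
Set $\eta(\delta)=\sup_{u\in\B}\|u^*\chi_{(0,\delta)}\|_Y$, with rearrangements taken with respect to $\nu$. For each $\varepsilon>0$, the set $\B$ has a finite $\varepsilon$-net $u_1,\dots,u_J\in\B$ in $Y$. These functions are bounded, and
\[
\eta(\delta)\le\varepsilon+\varphi_Y(\delta)\max_j\|u_j\|_{L^\infty}.
\]
Hence $\eta(0+)=0$. Since $\B$ contains a positive constant function,
\[
\|f\|_V=\sup_{0<\delta<a}\frac{\|f^*\chi_{(0,\delta)}\|_Y}{\eta(\delta)}
\]
is an r.i.~norm. It is at most $1$ on $\B$, so $V$ is a target by \eqref{smooth}. Therefore $Y_X\hookrightarrow V$, which says that $\|f^*\chi_{(0,\delta)}\|_Y\lesssim\eta(\delta)\|f\|_{Y_X}$ uniformly in $f$ and $\delta$.
\end{proof}

Question~\ref{q3} can now be answered.

\begin{theorem}\label{thm:general}
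If $Y_X\neq\Lambda_\varphi$, then \eqref{formula} defines an r.i.~space $Y$ over $(\Ob,\nu)$ such that
\begin{itemize}
\item $Y$ is a noncompact target,
\item $Y_X\subsetneq Y$,
\item $\varphi_Y(t)/\varphi(t)\to0$ as $t\to0^+$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $L^\infty\subseteq\Lambda_\varphi\subsetneq Y_X$, we have $\varphi(0+)=0$. The weight $h=\tilde\varphi'$ therefore satisfies $H=\tilde\varphi\le2\varphi$ and $\|f\|_{\Lambda_\varphi}=\int_0^af^*h$. As $Y_X\not\subseteq\Lambda_\varphi$, it follows that $h\notin Y_X'$. Proposition~\ref{prop:trunc} with $Z=Y_X$ gives the third assertion, and hence the second. Together with Proposition~\ref{prop:compact}, it also gives the first.
\end{proof}

\begin{remark}
The assumption $Y_X\ne\Lambda_\varphi$ is necessary, as observed after \cite[Proposition~3.4]{LMP} (cf.~\cite[Theorem~1]{A}). Indeed, the layer-cake formula gives
\[
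\|f^*\chi_{(0,\delta)}\|_Y\le\|f\|_{\Lambda_\varphi}\sup_{0<t\le\delta}\frac{\varphi_Y(t)}{\varphi(t)}.
\]
So if $Y_X=\Lambda_\varphi$ and $Y$ is fundamentally bigger, then $Y_X\ac Y$, and $W^mX(\Omega)\hookrightarrow Y$ is compact by \cite[Theorem~4.1]{CM}.
\end{remark}

The same construction accounts for the sums used in \cite{LMP}. Recall that the sum of two r.i.~spaces is the r.i.~space $Z+V=(Z'\cap V')'$ (see, e.g., \cite{CNS}). The next statement is \cite[Proposition~4.1]{LMP}. Theorems~4.2 and~4.3 there are its instances for classical Lorentz spaces, with the assumptions written out in terms of weights.

\begin{proposition}\label{prop:sum}
Let $Z$ and $V$ be r.i.~spaces such that $Z\not\subseteq V$ and $\varphi_V/\varphi_Z\to0$ at $0$. Then $\varphi_{Z+V}/\varphi_Z\to0$ at $0$, and $Z\hookrightarrow Z+V$ is not almost compact.
\end{proposition}

\begin{proof}
The first claim holds because $\varphi_{Z+V}\le\varphi_V$. Since $V'\not\subseteq Z'$, there is a weight $h\in V'\setminus Z'$. We have $\|f\|_{Z_h}\le N_1^{-1}\|h\|_{V'}\|f\|_V$, so $Z\hookrightarrow Z+V\hookrightarrow Z_h$. The second claim now follows from Proposition~\ref{prop:trunc}.
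\end{proof}

As an application we obtain \cite[Theorem~4.4]{LMP}.

\begin{theorem}\label{thm:LZ}
Let $X=L^{p,q;\alpha}$ be as in \eqref{table}, let $1\le s<q\le\infty$, and set $\kappa=\frac1q-\frac1s$. According to the row of \eqref{table}, let $V$ be
\[
L^{r,s;\alpha+\kappa},\qquad L^{\infty,s;\alpha-1+\kappa,\kappa}\qquad\text{or}\qquad L^{\infty,s;-1/s,\kappa-1,\kappa}.
\]
Then $Y_X+V\supsetneq Y_X$ is a noncompact target that is fundamentally bigger than $Y_X$.
\end{theorem}

\begin{proof}
In all three cases, $\|f\|_V\approx\|\Phi b^\kappa f^*\|_{L^s(\mathrm dt/\tau)}$. Since $\kappa<0$, the function $b^\kappa$ is increasing and tends to $0$ at $0$, and \eqref{rows} gives $\varphi_V\lesssim b^\kappa\varphi$. The function $f=\Phi^{-1}b^{-1/q}(1+\log b)^{-1/s}$ is equivalent to a nonincreasing one. The substitution $x=1+\log b(t)$ yields
\[
\|f\|_{Y_X}\approx\|x^{-1/s}\|_{L^q(1,\infty)}<\infty,\qquad
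\|f\|_V\approx\|x^{-1/s}\|_{L^s(1,\infty)}=\infty.
\]
Thus $Y_X\not\subseteq V$, and Propositions~\ref{prop:sum} and~\ref{prop:compact} apply.
\end{proof}

\section{On going beyond Marcinkiewicz spaces}

We first record what \eqref{nondeg} says about $\varphi$.

\begin{proposition}\label{prop:limits}
If \eqref{nondeg} holds, then $\varphi(t)\to0$ and $t/\varphi(t)\to0$ as $t\to0^+$.
\end{proposition}

\begin{proof}
Taking $g=\chi_{(0,t)}$ in \eqref{optimal}, we get
\[
\frac t{\varphi(t)}\approx\big\|s^{\frac mn-1}\min\{t,s^{\frac dn}\}\big\|_{X'(0,|\Omega|)}.
\]
After division by $t$, the right-hand side increases to $\|s^{m/n-1}\|_{X'}=\infty$ as $t\searrow0$. Hence $\varphi(0+)=0$. Splitting the interval at $s=\delta$ gives
\[
\limsup_{t\to0^+}\frac t{\varphi(t)}\lesssim\delta^{\frac{d+m-n}n}\varphi_{X'}(\delta).
\]
This tends to $0$ with $\delta$, because either $d>n-m$, or $d=n-m$ and $X'\ne L^\infty$.
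\end{proof}

The next theorem answers Questions~\ref{q1} and~\ref{q2}. Part (i) is \cite[Theorem~3.2]{LMP}. Its proof keeps the idea of \cite[Proposition~3.1]{LMP}, which is to retain the values of $\varphi$ only along a sparse sequence, but takes a supremum instead of interpolating.

\begin{theorem}\label{thm:marc}
Assume \eqref{nondeg}.
\begin{enumerate}
\item[(i)] There is a Marcinkiewicz space $M_\psi\supsetneq M_\varphi$ that is a noncompact target.
\item[(ii)] If $Y_X=M_\varphi$, then \eqref{formula} defines a noncompact target $Y\supsetneq M_\varphi$ that is fundamentally bigger than $Y_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition~\ref{prop:limits}, we can successively choose $a>t_1>s_1>t_2>s_2>\cdots$, tending to $0$, such that
\[
\frac{\varphi(t_k)}{t_k}\le\frac{\varphi(s_k)}{ks_k}\qquad\text{and}\qquad\varphi(t_{k+1})\le\frac{\varphi(s_k)}k .
\]
The function $\psi(t)=\sup_j\varphi(t_j)\min\{1,t/t_j\}$ is quasiconcave, $\psi\le\varphi$, and $\psi(t_k)=\varphi(t_k)$. Using the first inequality for $j\le k$ and the second for $j>k$, we get $\psi(s_k)\le\varphi(s_k)/k$. Hence $M_\varphi\subsetneq M_\psi$. The functions $\chi_{(0,t_k)}/\varphi(t_k)$ have norm $1$ in both $Y_X$ and $M_\psi$, so $Y_X\hookrightarrow M_\psi$ is not almost compact. Now apply Proposition~\ref{prop:compact}.

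(ii) By Theorem~\ref{thm:general}, it suffices to check that $M_\varphi\ne\Lambda_\varphi$. Since $t/\varphi(t)$ is quasiconcave and tends to $0$ at $0$, its least concave majorant equals $\int_0^tg$ for a weight $g$. Then $1\le\varphi g^{**}\le2$, so $g\in M_\varphi$ and $\|g\chi_{(0,\delta)}\|_{M_\varphi}\ge1$ for every $\delta$. As $\varphi(0+)=0$, we obtain $\int_0^\delta g\tilde\varphi'=\|g\chi_{(0,\delta)}\|_{\Lambda_\varphi}\gtrsim1$ for every $\delta$. Thus $g\tilde\varphi'$ is not integrable, that is, $g\notin\Lambda_\varphi$.
\end{proof}

It remains to recover the explicit norm of \cite[Theorem~3.5]{LMP}. Most of the original proof is spent on its normability. Truncating a weight reduces this to Fubini's theorem. The other assertions are verified essentially as in \cite{LMP}. A positive continuous function $b$ on $(0,a]$ is called \emph{slowly varying} if, for each $\varepsilon>0$, $t^\varepsilon b(t)$ is nondecreasing and $t^{-\varepsilon}b(t)$ is nonincreasing near $0$. Taking $\varepsilon=\frac12$ shows that then $\int_0^tb\lesssim tb(t)$.

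\begin{theorem}\label{thm:explicit}
Let $\psi$ be quasiconcave on $[0,a]$. Let $\tau$ be a positive measurable function such that $b(t)=1+\int_t^a\frac1\tau$ is finite, unbounded and slowly varying on $(0,a]$. Let $\xi$ be a positive continuous function on $(0,a]$ equivalent to a nonincreasing one. Assume that, for $t\in(0,a)$,
\begin{equation}\label{hyp}
\int_0^t\frac1\psi\lesssim\frac t{\psi(t)},\qquad
\int_0^t\frac\psi\tau\lesssim\psi(t),\qquad
\int_0^t\xi\approx\frac{\tau(t)}{\psi(t)},\qquad
\int_0^t\xi b\lesssim\xi(t)\int_0^tb.
\end{equation}
Then
\begin{equation}\label{rho}
\varrho(f)=\sup_{0<t<a}\frac1{b(t)}\int_t^af^*\frac\psi\tau
\end{equation}
is equivalent to the norm of an r.i.~space $Y$. The embedding $M_\psi\hookrightarrow Y$ holds but is not almost compact, and $\varphi_Y/\psi\to0$ at $0$.
\end{theorem}

\begin{proof}
By \eqref{hyp}, $w(t)=\big(\int_0^t\xi\big)^{-1}$ is a weight equivalent to $\psi/\tau$. Since $b\ge1$,
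\[
\|f\|_Y=\sup_{0<t<a}\frac1{b(t)}\int_0^af^*\min\{w,w(t)\}
=\sup_{0<t<a}\frac1{b(t)}\Big(w(t)\int_0^tf^*+\int_t^af^*w\Big)
\]
is an r.i.~norm, and $\varrho(f)\lesssim\|f\|_Y$. The reverse inequality follows from
\[
\int_0^tf^*=\int_0^t\xi(s)\Big(\int_s^tf^*w\Big)\dd s
\lesssim\varrho(f)\int_0^t\xi b
\lesssim\varrho(f)\,t\xi(t)b(t)
\lesssim\varrho(f)\frac{b(t)}{w(t)}.
\]
Next, $f^*\psi\le\|f\|_{M_\psi}$ gives $\varrho(f)\le\|f\|_{M_\psi}$. As $b$ decreases,
\[
\varrho(\chi_{(0,t)})\le\frac1{b(t)}\int_0^t\frac\psi\tau\lesssim\frac{\psi(t)}{b(t)},
\]
and so $\varphi_Y/\psi\to0$. Finally, $1/\psi\in M_\psi$ by the first condition in \eqref{hyp}, whereas
\[
\varrho\big(\chi_{(0,\delta)}/\psi\big)\ge\lim_{t\to0^+}\frac{b(t)-b(\delta)}{b(t)}=1
\]
for every $\delta$. Hence the embedding is not almost compact.
\end{proof}

We finish with the examples of \cite[Theorem~3.7]{LMP}.

\begin{theorem}\label{thm:weakLZ}
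Let $X=L^{p,\infty;\alpha}$, where either $1<p<\frac nm$ and $\alpha\in\R$, or $p=\frac nm$ and $\alpha\le1$. Take $\Phi,\tau,b$ from \eqref{table} with $q=\infty$, and let $\psi=\varphi\approx\Phi$. Then \eqref{rho} defines a noncompact target $Y\supsetneq M_\varphi$ that is fundamentally bigger than $Y_X$.
\end{theorem}

\begin{proof}
By \eqref{rows}, $\|f\|_{Y_X}\approx\sup\varphi f^*\le\|f\|_{M_\varphi}$, so $Y_X=M_\varphi$. The function $\xi(t)=\tau(t)/(t\Phi(t))$ equals $t^{-1/r}\ell_1^{-\alpha}$, $\ell_1^{2-\alpha}$ or $\ell_1\ell_2^2$, and is thus equivalent to a nonincreasing one. Each $F\in\{1/\Phi,\xi,b,\xi b\}$ is a product of $t^{-\gamma}$, with $0\le\gamma<1$, and powers of the $\ell_j$. Therefore $\int_0^tF\approx tF(t)$, which together with \eqref{rows} gives \eqref{hyp}. Theorem~\ref{thm:explicit} and Proposition~\ref{prop:compact} complete the proof.
\end{proof}

\begin{remark}
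In the arXiv version of \cite[Theorem~3.7]{LMP}, the exponent $\alpha$ is missing from the first formula for $\varphi$, and the factor $\ell_1$ from the third formula for $\tau$. These are misprints. The values in \eqref{table} are the ones forced by $\Phi\approx\varphi_{Y_X}$ and $b(t)=1+\int_t^a\frac1\tau$.
\end{remark}

\end{document}
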